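\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ls}{\lesssim}
\newcommand{\vp}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\dU}{\delta U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Optimal stability for the general Ericksen--Leslie system]{Optimal Lipschitz stability and unconditional uniqueness of weak solutions for the general Ericksen--Leslie system with Ginzburg--Landau penalization in two dimensions}
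\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ericksen--Leslie system with Ginzburg--Landau penalization models nematic flows in which the fluid may stretch the director. De Anna and Wu proved that its weak solutions are unique in $\TT^2$, by an Osgood inequality in $H^{-1/2}\times H^{1/2}$. We prove that these solutions depend in a Lipschitz way on their data in the energy space $L^2\times H^1$ itself. On every ball, the Lipschitz constant at time $t$ has the exact order $\sqrt{\log(1/t)}$ as $t\to0$. This holds for all strictly dissipative Leslie coefficients, on the torus and in bounded domains that are Lipschitz or simply connected. We also prove existence, uniqueness, continuous dependence and the energy equality in every bounded planar domain, for the whole dissipative range of coefficients, borderline cases included. Neither an energy inequality nor the finiteness of the Leslie dissipation is assumed. The proofs use a decomposition of the time axis in place of Fourier analysis in space.
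\end{abstract}

\maketitle

\noindent{\bf Keywords.} Ericksen--Leslie system, weak solution, uniqueness, Lipschitz stability, energy equality.

\smallskip
\noindent{\bf AMS subject classification.} 35A02, 35B30, 35D30, 35Q35, 76A15.

\section{Introduction}

In a nematic liquid crystal the molecules move as in a viscous fluid but tend to share a common direction. The theory of Ericksen and Leslie describes such a material by coupling the Navier--Stokes equations to an equation for a director field. Lin and Liu \cite{LL} replaced the unit length constraint on the director by a Ginzburg--Landau penalty. When the flow stretches the director, the resulting system has no maximum principle. The coefficients of its highest order terms are then unbounded for data of finite energy, even in two dimensions.

\subsection{The PDE system}
We study
\begin{equation}\label{EL}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p=-\Div(\nabla d\odot\nabla d)+\Div\sigma,\qquad \Div u=0,\\
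&\gamma\mathcal N-\lambda_2Ad=h,\qquad h:=\Delta d-\nabla_dW(d),
\end{aligned}\right.
\end{equation}
in $(0,T)\times\Omega$, where $\Omega$ is two dimensional. Here $A$ and $\omega$ are the symmetric and skew parts of $\nabla u=(\partial_ju_i)$, and $\mathcal N=\partial_td+u\cdot\nabla d-\omega d$. Further, $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$, $W(d)=(|d|^2-1)^2/(4\varepsilon^2)$ with $\varepsilon>0$ fixed, and
\[
\sigma=\mu_1(d\cdot Ad)\,d\otimes d+\mu_2\,\mathcal N\otimes d+\mu_3\,d\otimes\mathcal N+\mu_4A+\mu_5\,Ad\otimes d+\mu_6\,d\otimes Ad .
\]
As usual, $\gamma=-\lambda_1=\mu_3-\mu_2$ and $\lambda_2=\mu_5-\mu_6$. The director takes values in $\RR^2$ or $\RR^3$. In the second case $A$ and $\omega$ are extended by zeros, and only the upper $2\times2$ block of $\sigma$ is used. Put
\[
\kappa=\frac{\lambda_2+\mu_2+\mu_3}2,\qquad \xi=\frac{\lambda_2-\mu_2-\mu_3}{2\gamma},\qquad \beta=\mu_5+\mu_6-\gamma\xi^2 .
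\]
Parodi's relation means $\kappa=0$. Smooth solutions satisfy $\mathcal E'=-\mathcal D$, where
\[
\mathcal E=\int_\Omega\tfrac12|u|^2+\tfrac12|\nabla d|^2+W(d),\qquad
\mathcal D=\int_\Omega\mu_4|A|^2+\mu_1(d\cdot Ad)^2+\beta|Ad|^2+\gamma^{-1}|h+\kappa Ad|^2 .
\]
Throughout we assume only
\begin{equation}\label{coef}
\gamma>0,\qquad\mu_4>0,\qquad\mu_1\ge0,\qquad\beta\ge0 .
\end{equation}
For $\gamma,\mu_4>0$ this is the whole range in which the integrand of $\mathcal D$ is nonnegative. To see this, take $h=-\kappa Ad$ and $|d|$ large, first with $d\cdot Ad\ne0$ and then with $d\cdot Ad=0$. We call the coefficients \emph{strictly dissipative} if $\beta>0$. Three settings are treated at once:
\begin{itemize}
\item[(P)] $\Omega=\TT^2$;
\item[(D)] $\Omega\subset\RR^2$ is any bounded domain, and $u=0$, $d=d_b$ on $\partial\Omega$, for a given $d_b\in H^1(\Omega)\cap L^\infty(\Omega)$;
\item[(N)] $\Omega\subset\RR^2$ is a bounded Lipschitz domain, and $u=0$, $\partial_nd=0$ on $\partial\Omega$.
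\end{itemize}

\subsection{A brief overview of related literature}
Weak solutions were constructed in \cite{LL} for $\lambda_2=0$. Cavaterra, Rocca and Wu \cite{CRW} allowed stretching, under \eqref{coef} with $\beta>0$ or $\kappa=0$. For strong solutions see \cite{Dai,SL,WXL}, and for weak--strong uniqueness in three dimensions see Emmrich and Lasarzik \cite{EL}. The much studied model for ellipsoidal molecules \cite{CR,SL} is the borderline case $\mu_1=\kappa=\beta=0$.

The closest work is that of De Anna and Wu \cite{DW}. They prove uniqueness in $\TT^2$ for weak solutions that satisfy the energy inequality and $Ad,\ d\cdot Ad\in L^2_{t,x}$. The proof is written for one set of coefficients, with $\beta=7/4$. They remark that it extends to $\beta>0$ and to $\kappa=\lambda_2=0$. It rests on Littlewood--Paley theory and on an Osgood inequality with a double logarithm in $H^{-1/2}\times H^{1/2}$. For data at distance $r$, such an inequality gives a modulus of continuity of the form $\exp(-(\log\frac1r)^c)$ with $c<1$, which is weaker than every H\"older modulus. Norms below the energy level were used before in \cite{LTX,WWZ} under the constraint $|d|=1$, and in \cite{DZ} for the $Q$-tensor model.

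For the $Q$-tensor model in bounded domains, differentiation in time was used in \cite{ADL,GR} to obtain regularity. Recently it led to global strong solutions of the planar co-rotational model \cite{HLLX}, which has a maximum principle.

\subsection{Goal of this paper}
Our first goal is to determine how weak solutions depend on their data in the energy space. For the system of \cite{DW}, and more generally for $\beta>0$ in a large class of domains, we prove
\[
\|(u_1-u_2,d_1-d_2)(t)\|_{L^2\times H^1}\le C\sqrt{\log(e+1/t)}\;\|(u_1-u_2,d_1-d_2)(0)\|_{L^2\times H^1},
\]
and we show that the logarithmic factor cannot be improved on any ball. Our second goal is to remove the restrictions on the domain, on the coefficients and on the class of solutions from the uniqueness theorem. We also obtain the energy equality and continuity in the energy space, which the discussion in \cite[Section 2.1]{DW} regards as unavailable.

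\subsection{Plan of the paper}
Section \ref{s2} states the results and reduces uniqueness to two propositions. Section \ref{s3} sets up a variational formulation. Sections \ref{s4} and \ref{s5} prove the energy equality and regularity for positive times. Section \ref{s6} contains the sharp Lipschitz bounds. Section \ref{s7} treats rough domains and borderline coefficients.

\section{Main Results}\label{s2}

\subsection{Statement of the main results}
Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the smooth solenoidal fields, compactly supported in cases (D) and (N). Let $B=1-\Delta$ be the self-adjoint operator with form domain $H^1_0$ in case (D), and $H^1$ otherwise. In case (D) we may assume $\Delta d_b=d_b$, by solving a Dirichlet problem and using the maximum principle. Otherwise we put $d_b=0$. We write
\[
d=d_b+v,\qquad U=(u,v),\qquad \HH=H\times D(B^{1/2}),\qquad\VV=V\times D(B).
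\]
Thus $\HH$ carries the $L^2\times H^1$ norm, and $\VV\subset\HH\subset\VV'$ with compact embeddings. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $\HH$ for pairs and to $L^2$ for single functions. By Lemma \ref{lem:inf} below, $D(B)\subset L^\infty$.

\begin{definition}[Weak solutions]\label{def}
A weak solution on $[0,T]$ is a weakly continuous map $U:[0,T]\to\HH$ such that $U(t)\in\VV$ for a.e.\ $t$,
\begin{equation}\label{class}
\int_0^T\Big(\|\nabla u\|^2+\frac{\|\Delta d\|^2}{(1+\|d\|_\infty)^2}\Big)dt<\infty,
\end{equation}
and \eqref{EL} holds in distributions. The momentum equation is tested with solenoidal fields, and $\mathcal N$ is read as $(h+\lambda_2Ad)/\gamma$ in $\sigma$.
\end{definition}

This class contains every solution with $u\in L^\infty L^2\cap L^2H^1$ and $d\in L^\infty H^1\cap L^2H^2$, in particular those of \cite{DW}. The denominator in \eqref{class} accommodates the case $\beta=0\ne\kappa$, where $\mathcal D$ does not control $\|\Delta d\|$.

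\begin{theorem}[Unconditional well-posedness]\label{thm1}
Assume \eqref{coef} and one of {\rm(P), (D), (N)}. For all $U_0\in\HH$ and $T>0$ there is exactly one weak solution $U(t)=S(t)U_0$ with $U(0)=U_0$. It satisfies
\begin{equation}\label{reg}
U\in C([0,T];\HH)\cap H^1_{\rm loc}((0,T];\VV),\qquad \mathcal E(t)+\int_0^t\mathcal D\,ds=\mathcal E(0)\quad(0\le t\le T).
\end{equation}
The map $U_0\mapsto U$ is continuous from $\HH$ to $C([0,T];\HH)$.
\end{theorem}

For quantitative stability we use two conditions, the second of which implies the first:
\begin{itemize}
\item[(L)] $\beta>0$, or $\mu_1=\kappa=0$;
\item[(S)] $\beta>0$ and, if $\Omega\ne\TT^2$, Hardy's inequality $\|\vp/\operatorname{dist}(\cdot,\partial\Omega)\|\le C\|\nabla\vp\|$ holds in $H^1_0(\Omega)$.
\end{itemize}
Hardy's inequality holds in all bounded Lipschitz domains \cite{Ne} and in all bounded simply connected planar domains \cite{An}. The setting of the main theorem of \cite{DW} satisfies (S).

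\begin{theorem}[Optimal Lipschitz stability]\label{thm2}
In the setting of Theorem \ref{thm1} the following holds.
\begin{itemize}
\item[(a)] Under {\rm(L)}, $S(t)$ is Lipschitz continuous on bounded subsets of $\HH$ for every $t>0$.
\item[(b)] Under {\rm(S)}, for every ball $\mathcal B\subset\HH$ and every $T>0$ there is $C$ such that
\[
\|S(t)U_0-S(t)U_0'\|\le C\sqrt{\log(e+1/t)}\,\|U_0-U_0'\|\qquad(U_0,U_0'\in\mathcal B,\ 0<t\le T).
\]
\item[(c)] Under {\rm(S)}, for every open ball $\mathcal B\subset\HH$ there are $c,C>0$ and, for all small $t$, data $U_0^\pm\in\mathcal B$ with
\[
\|U_0^+-U_0^-\|\le C/\sqrt{\log(1/t)},\qquad\|S(t)U_0^+-S(t)U_0^-\|\ge c .
\]
\end{itemize}
\end{theorem}

\begin{remark}
(1) By (b) and (c), the Lipschitz constant of $S(t)$ on any ball is comparable to $\sqrt{\log(1/t)}$ as $t\to0$. Moreover, under {\rm(S)} the continuous map of Theorem \ref{thm1} is not uniformly continuous on any ball. (2) We do not determine the optimal rate when {\rm(S)} fails. When {\rm(L)} fails we prove continuous dependence only.
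\end{remark}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}(a): outlines and key idea}
The constants $c,C$, those implied by $\ls$, and the exponent $k\ge1$ may change from line to line. They depend on $\Omega$, $d_b$, $T$, the coefficients, and a bound for the $\HH$-norms of the states involved. Once \eqref{reg} is known, this last bound depends only on a bound for the data. For two weak solutions we write
\[
\dU=U_1-U_2,\qquad w=d_1-d_2,\qquad Y=\|\dU\|^2,\qquad Y_0=Y(0),\qquad w_0=w(0).
\]
The first proposition, proved in Sections \ref{s4} and \ref{s5}, confines the problem to the instant $t=0$.

\begin{prop}\label{p1}
A weak solution exists for every $U_0\in\HH$, and every weak solution satisfies \eqref{reg}. Any two satisfy $Y(t)\le C(s)Y(s)$ for $0<s\le t\le T$. A sequence of weak solutions whose data converge in $\HH$ has a subsequence converging in $C([0,T];\HH)$ to a weak solution.
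\end{prop}

The energy estimate for $\dU$ contains $\|w\|_\infty^2$, which $Y$ just fails to control. The key idea is that the resulting error at time $t$ lives essentially at length scales below $\sqrt t$. It is therefore dissipated soon afterwards, and this gain can offset the loss. The second proposition, proved in Section \ref{s7}, expresses the balance.

\begin{prop}\label{p2}
There are times $s_j\downarrow0$, $j\ge j_*\ge2$, with the same dependence as the constants, such that for any two weak solutions there exist $y_j,E_j\ge0$ with
\begin{equation}\label{rec}
y_j\le e^{-1+CE_j}\big(y_{j+1}+j^kY_0\big),\qquad j^{-k}Y(s_j)\ls y_j\ls j^k .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] if {\rm(L)} holds and $j^2Y_0\le1$, then $\sum_{i\le j}E_i\ls\log^2j$;
\item[(ii)] if $Y_0=0$, there are integers $j_n\asymp2^n/n$ and numbers $a_i\ge0$ such that, for large $n$,
\[
\sum_{j\le j_n}E_j\ls\sum_{i=1}^n\frac{2^i}i\,a_i^2e^{Ca_i},\qquad\text{and}\qquad\sum_{i\ge1}\frac{a_i}i<\infty .
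\]
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{p1} it suffices to prove uniqueness. Let $Y_0=0$ and suppose that $y_{j_0}>0$ for some $j_0$. Iterating \eqref{rec} from $j_0$ to $j_n$ and taking logarithms gives, for all large $n$,
\[
\frac{2^n}n\ls\sum_{i\le n}\frac{2^i}i\,a_i^2e^{Ca_i}.
\]
We have $n/i\le1+n-i$ and $\sum_m(1+m)(3/4)^m<\infty$. Hence some $i=i(n)\le n$ satisfies $a_i^2e^{Ca_i}\ge c(3/2)^{n-i}$, and so $1+n-i\le Ca_i$. A given $i$ thus equals $i(n)$ for at most $Ca_i$ values of $n$, all of them at least $i$. It follows that $\sum_{n\text{ large}}1/n\ls\sum_ia_i/i<\infty$, which is absurd. Therefore $Y(s_j)=0$ for all $j$, and $Y\equiv0$ by Proposition \ref{p1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
Fix $j_0$ with $s_{j_0}\le t$. Since $Y$ is bounded, we may assume $0<j_0^2Y_0\le1$. Let $J$ be the last index with $J^2Y_0\le1$. Then $y_{J+1}\ls J^{k+2}Y_0$, and \eqref{rec} together with (i) gives
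\[
y_{j_0}\ls Y_0\sum_{j\ge j_0}j^{k+2}e^{-(j-j_0)+C\log^2j}\le C(j_0)Y_0 .
\]
Hence $Y(t)\le C(t)Y_0$ by \eqref{rec} and Proposition \ref{p1}.
\end{proof}

\begin{remark}
Several tools are borrowed. Lemma \ref{lem:inf} is a form of the Brezis--Gallou\"et inequality \cite{BG}. The double logarithm in Section \ref{s5} is the one met in \cite{PZ,DZ,DW}, and differentiation in time follows \cite{ADL,GR}. Section \ref{s4} uses a truncation in time in the spirit of Lipschitz truncation \cite{AF}. The data in Theorem \ref{thm2}(c) are built from Moser's functions \cite{Mo}.
\end{remark}

\section{Preliminaries: A Variational Formulation}\label{s3}

\subsection{Some useful lemmas}
For $t>0$, $n\ge0$ and $R\ge e$ put
\[
\La(t)=\log(e^e+1/t),\qquad\ell(t)=\log\La(t),\qquad t_n=e^{-2^n},\qquad[z]_R=\|z\|_\infty+\sqrt{\log R}\,\|z\|_{H^1}.
\]

\begin{lemma}\label{lem:inf}
Let $z\in D(B)$, $z_0\in D(B^{1/2})$, $0<\tau_1\le\tau_2$ and $\tau>0$. Then
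\begin{gather}
\|z-e^{-\tau_2B}z_0\|_\infty\ls\tau_2^{-1/2}\|z-z_0\|+\sqrt{\log(\tau_2/\tau_1)}\,\|z\|_{H^1}+\tau_1^{1/2}\|Bz\|,\label{bg0}\\
\|e^{-\tau B}z_0\|_\infty^2\ls\La(\tau)\|z_0\|_{H^1}^2,\qquad\sum_n2^{-n}\sup_{\tau\ge t_n}\|e^{-\tau B}z_0\|_\infty^2\ls\|z_0\|_{H^1}^2,\label{env}\\
\|z\|_\infty^2\ls\La(\tau)\|z\|_{H^1}^2+\tau\|Bz\|^2,\label{bg1}\\
[z]_R\ls\sqrt{\La(\tau)}\,\|z_0\|_{H^1}+\sqrt{\log R}\,\|z\|_{H^1}+R^{-1}\big(\tau^{-1/2}\|z-z_0\|+\tau^{1/2}\|Bz\|\big).\label{bg}
\end{gather}
\end{lemma}

\begin{proof}
In all three settings we have the standard bound $\|e^{-sB}\|_{L^2\to L^\infty}\ls s^{-1/2}$; see \cite[Chapter 6]{Ou}. Hence $\|\partial_se^{-sB}z\|_\infty\ls s^{-1/2}\rho(s)$, where $\rho(s)=\|Be^{-sB/2}z\|$ satisfies $\rho\le\|Bz\|$ and $\int_0^\infty\rho^2=\|z\|_{H^1}^2$. Integration over $(0,\tau_1)$ and $(\tau_1,\tau_2)$ gives \eqref{bg0}.

Now define $\rho$ with $z_0$ in place of $z$. Integration over $(\tau,1)$ gives the first bound in \eqref{env}. With $c_i^2=\int_{t_i}^{t_{i-1}}\rho^2$, we also get $\|e^{-\tau B}z_0\|_\infty\ls\|z_0\|+\sum_{i=1}^n2^{i/2}c_i$ for $\tau\ge t_n$. Young's inequality for sequences gives the second bound.

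For \eqref{bg1} take $z_0=z$ and $\tau_1=\tau_2=\tau$. For \eqref{bg} take $\tau_1=\tau/R^2$ and $\tau_2=R^2\tau$.
\end{proof}

The next lemma replaces the $L^4$ bound for $\nabla d$, which may fail in a rough domain.

\begin{lemma}\label{lem:tr}
Let $\vp\in H^1_0(\Omega)$, or $\vp\in H^1(\TT^2)$, and let $z\in H^1\cap L^\infty$ with $\Delta z\in L^2$. Then
\begin{align}
\||\vp||\nabla z|\|&\ls\|z\|_\infty\|\vp\|_{H^1}+\big(\|z\|_\infty\|\vp\|_{H^1}\|\Delta z\|\|\vp\|\big)^{1/2},\label{t1}\\
\||\vp||\nabla z|\|&\ls[z]_R\|\vp\|_{H^1}+R^{-1}\|\Delta z\|\|\vp\|.\label{t2}
\end{align}
\end{lemma}

\begin{proof}
For test functions $\vp$, integration by parts gives
\[
\||\vp||\nabla z|\|^2\le\|z\|_\infty\big(\|\Delta z\|\|\vp\|_{L^4}^2+2\|\nabla\vp\|\,\||\vp||\nabla z|\|\big).
\]
Ladyzhenskaya's inequality and density yield \eqref{t1}.

Recall that $\|\vp\|_{L^p}\le C_0\sqrt p\,\|\vp\|^{2/p}\|\vp\|_{H^1}^{1-2/p}$ for $p\ge2$; see \cite{Oz} and \cite[Section 3]{DW}. Take $p=2+\log R$, $m=e^3C_0\sqrt p\,\|\vp\|_{H^1}$ and $\vp_1=(|\vp|-m)_+$. Then $\|\vp_1\|^2\le m^{2-p}\|\vp\|_{L^p}^p\ls R^{-2}\|\vp\|^2$. Since $|\vp|\le m+\vp_1$, we obtain \eqref{t2} by applying \eqref{t1} to $\vp_1$.
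\end{proof}

\subsection{The bilinear form}
Let $d\in d_b+D(B)$, and let $\Phi=(\vp,\psi)$ and $\tilde\Phi=(\tilde\vp,\tilde\psi)$ belong to $\VV$. Denote the symmetric and skew parts of $\nabla\vp$ by $A_\vp$ and $\omega_\vp$. Define
\begin{align*}
Q_d\Phi&=\big(\vp,\ \sqrt{\mu_4}A_\vp,\ \sqrt{\mu_1}\,d\cdot A_\vp d,\ \sqrt\beta A_\vp d,\ \gamma^{-1/2}(B\psi-\kappa A_\vp d)\big),\\
J_d\vp&=\omega_\vp d+\xi A_\vp d-\vp\cdot\nabla d,\\
b_d(\tilde\Phi,\Phi)&=(Q_d\tilde\Phi,Q_d\Phi)_{L^2}+(B\tilde\psi,J_d\vp)-(J_d\tilde\vp,B\psi).
\end{align*}
The expression $J_z\vp$ is linear in $z$, and its $L^2$ norm obeys the bounds of Lemma \ref{lem:tr}. For a number $g\ge1$ we put
\[
\|\Phi\|_d^2=b_d(\Phi,\Phi)=\|Q_d\Phi\|_{L^2}^2,\qquad\|\Phi\|_{d,g}=\|\Phi\|_d+\big(g\|\Phi\|_d\|\vp\|\big)^{1/2}.
\]

Let $f(d)=d-\nabla_dW(d)$, so that $h=f(d)-Bv$. Eliminating $\mathcal N$, we find
\begin{align*}
\sigma:\nabla\vp&=\mu_4A:A_\vp+\mu_1(d\cdot Ad)(d\cdot A_\vp d)+\beta Ad\cdot A_\vp d+\tfrac\kappa\gamma(h+\kappa Ad)\cdot A_\vp d-h\cdot(\omega_\vp d+\xi A_\vp d),\\
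\partial_td&=J_du+\gamma^{-1}(h+\kappa Ad).
\end{align*}
For solenoidal test fields we have $(\nabla d\odot\nabla d,\nabla\vp)=(Bv,\vp\cdot\nabla d)$ and $(f(d),\vp\cdot\nabla d)=0$. We test the director equation with $B\psi$ and add the momentum equation. This shows that \eqref{EL} is equivalent to
\begin{equation}\label{eq}
\la\partial_tU,\Phi\ra+b_d(U,\Phi)+(u\cdot\nabla u,\vp)=\la F(U),\Phi\ra\qquad(\Phi\in\VV),
\end{equation}
where
\[
\la F(U),\Phi\ra=(u,\vp)+\big(f(d),\ \gamma^{-1}(B\psi-\kappa A_\vp d)+\omega_\vp d+\xi A_\vp d\big).
\]
The extension to all $\Phi\in\VV$ is justified by the bounds below. Let $d'\in d_b+D(B)$ be any director with $\|d'\|_{H^1}\ls1$. Writing $B\psi=(B\psi-\kappa A_\vp d')+\kappa A_\vp d'$ and using $H^1\subset L^8$, we get
\begin{equation}\label{F}
|\la F(U),\Phi\ra|\ls\|\Phi\|_{d'},\qquad|\la F(U_1)-F(U_2),\Phi\ra|\ls\|U_1-U_2\|\,\|\Phi\|_{d'}.
\end{equation}

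To a state $U\in\VV$ with $\|U\|\ls1$ we attach the numbers
\[
g=1+\|U\|_d,\qquad M=1+\|d\|_\infty .
\]
By the definitions and \eqref{bg1},
\begin{equation}\label{up}
\|\Phi\|_d\ls M^2\|\vp\|_{H^1}+\|B\psi\|,\qquad M^2\ls\log(e+\|Bv\|).
\end{equation}

\begin{lemma}\label{lem:b}
We have $\|\vp\|_{H^1}\ls\|\Phi\|_d$, $M^2\ls\log(e+g)$ and
\begin{equation}\label{b}
\|B\psi\|\ls M\|\Phi\|_d,\qquad|b_d(\tilde\Phi,\Phi)|\ls M^2\|\tilde\Phi\|_{d,g}\|\Phi\|_{d,g}.
\end{equation}
If $U$ solves \eqref{eq}, then
\begin{equation}\label{Ut}
|\la\partial_tU,\Phi\ra|\ls M^2g\|\Phi\|_{d,g},\qquad\|\partial_tv\|\ls M^2g,\qquad\|\partial_tU\|_{\VV'}\ls g^{8/5}.
\end{equation}
Under {\rm(S)}, the factors $M$ can be omitted from \eqref{b} and \eqref{Ut}.
\end{lemma}

\begin{proof}
The bounds for $\vp$ and $B\psi$ follow from Korn's identity and the definition of $Q_d$. In particular $\|Bv\|+\|\Delta d\|\ls Mg$. So \eqref{up} gives the bound for $M$, and \eqref{t1} gives $\|J_d\vp\|\ls M\|\Phi\|_{d,g}$. This proves \eqref{b}. Since $\|U\|_{d,g}+\|u\|_{L^4}^2\ls g$, the first bound in \eqref{Ut} follows. It implies the second by taking $\vp=0$, and the third by \eqref{up}.

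Now assume (S). Then $\|A_\vp d\|+\|B\psi\|\ls\|\Phi\|_d$ and $\|\Delta d\|\ls g$. It remains to show that $\|J_d\vp\|\ls\|\Phi\|_{d,g}$. We first claim that
\begin{equation}\label{hardy}
\||\vp||\nabla d|\|^2\ls\|\vp\|_{H^1}^2+\|\vp\|\|\vp\|_{H^1}\|\Delta d\| .
\end{equation}
On $\TT^2$ this follows from Ladyzhenskaya's inequality. Otherwise cover $\Omega$ by Whitney squares $P$ of side $l_P$, with enlargements $P^*\subset\Omega$ of bounded overlap. Put $\alpha_P=\|\nabla\vp\|_{L^2(P)}+l_P^{-1}\|\vp\|_{L^2(P)}$. Ladyzhenskaya's inequality, the interior $H^2$ estimate and $\|\nabla d\|\ls1$ give
\[
\|\vp\|_{L^4(P)}^2\|\nabla d\|_{L^4(P)}^2\ls\|\vp\|_{L^2(P)}\alpha_P\big(\|\Delta d\|_{L^2(P^*)}+l_P^{-1}\big)\le\|\vp\|\,\alpha_P\|\Delta d\|_{L^2(P^*)}+\alpha_P^2 .
\]
By Hardy's inequality $\sum\alpha_P^2\ls\|\nabla\vp\|^2$, and \eqref{hardy} follows.

Let $\hat d$ be the planar part of $d$. Korn's inequality, applied to the product of $\vp$ with each component of $\hat d$, gives
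\[
\||\hat d||\nabla\vp|\|\ls\||\hat d||A_\vp|\|+\||\vp||\nabla d|\| .
\]
Finally $|\hat d|^2|A_\vp|^2=2|A_\vp d|^2$, because $A_\vp$ is a symmetric traceless $2\times2$ matrix. Hence $\|J_d\vp\|\ls\|\Phi\|_{d,g}$.
\end{proof}

The cost of changing the director is measured by
\[
K(d,d')=\begin{cases}1+\|d-d'\|_\infty&\text{if (L) holds},\\1+\|d\|_\infty+\|d'\|_\infty&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:ch}
Let $d,d'\in d_b+D(B)$, $z=d'-d$ and $K=K(d,d')$. Then $\|\Phi\|_{d'}\ls(1+K\|z\|_\infty)\|\Phi\|_d$, and
\begin{align}
|(b_{d'}-b_d)(\tilde\Phi,\Phi)|&\ls K\|z\|_\infty\|\tilde\Phi\|_d\|\Phi\|_{d'}+\|B\tilde\psi\|\|J_z\vp\|+\|J_z\tilde\vp\|\|B\psi\|\label{c0}\\
&\ls K[z]_R\|\tilde\Phi\|_d\|\Phi\|_{d'}+R^{-1}\|Bz\|\big(\|B\tilde\psi\|\|\vp\|+\|\tilde\vp\|\|B\psi\|\big).\label{c1}
\end{align}
\end{lemma}

\begin{proof}
In every case $(\sqrt{\mu_1}+|\kappa|)\|A_\vp d\|\ls K\|\Phi\|_d$, and hence $\|B\psi\|\ls K\|\Phi\|_d$. Since $d'\cdot A_\vp d'-d\cdot A_\vp d=2z\cdot A_\vp d+z\cdot A_\vp z$, we get
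\[
\|(Q_{d'}-Q_d)\Phi\|_{L^2}\ls K\|z\|_\infty\|\Phi\|_d .
\]
This gives the first claim. By symmetry, the same bounds hold with $\|\Phi\|_{d'}$ on the right. The symmetric parts of the two forms differ by $((Q_{d'}-Q_d)\tilde\Phi,Q_{d'}\Phi)_{L^2}+(Q_d\tilde\Phi,(Q_{d'}-Q_d)\Phi)_{L^2}$. This gives \eqref{c0}, and \eqref{t2} then gives \eqref{c1}.
\end{proof}

\section{The Energy Equality}\label{s4}

\begin{prop}\label{p:en}
For every weak solution $g\in L^2(0,T)$, and $\|U\|^2$ is absolutely continuous on $[0,T]$ with
\begin{equation}\label{en}
\tfrac12(\|U\|^2)'=\la\partial_tU,U\ra=-\|U\|_d^2+\la F(U),U\ra .
\end{equation}
Moreover $U\in C([0,T];\HH)$, and the energy equality in \eqref{reg} holds.
\end{prop}

\begin{proof}
\emph{Step 1: truncation.} Put $q=e+\|u\|_{H^1}+\|Bv\|/M$ when $U(t)\in\VV$, and $q=\infty$ otherwise. Then $q\in L^2(0,T)$. By \eqref{up}, $M^2\ls\log q$ and $g\ls q\log q$. In particular $\partial_tU\in L^1(0,T;\VV')$.

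For large $\lambda$ let $G_\lambda$ be the closure of $\{q\le\lambda\}$. By weak continuity, $\|u(s)\|_{H^1}\le\lambda$ and $\|Bv(s)\|\ls\lambda\sqrt{\log\lambda}$ for $s\in G_\lambda$, and $U$ is weakly continuous from $G_\lambda$ to $\VV$. Let $s\in G_\lambda$ and $\lambda<q=q(t)<\infty$. By \eqref{up} and \eqref{t1}, with $d=d(t)$ and $M=M(t)$,
\[
\|U(s)\|_d\ls\lambda\log q,\qquad\|J_du(s)\|\ls M\sqrt{\lambda q},\qquad\|J_du(t)\|\ls Mq .
\]
So \eqref{eq} gives, for almost all such $t$,
\begin{equation}\label{bad}
|\la\partial_tU(t),U(s)\ra|\ls\rho_\lambda(t):=(\lambda g+\lambda^{1/2}q^{3/2})\log q .
\end{equation}
For $s,s'\in G_\lambda$ we have
\[
\|U(s')\|^2-\|U(s)\|^2=\int_s^{s'}\la\partial_tU,U(s)+U(s')\ra\,dt .
\]
Hence the function that equals $\|U\|^2$ on $G_\lambda$ and is affine on the gaps of $G_\lambda$ is absolutely continuous. By weak continuity in $\VV$, its derivative is $2\la\partial_tU,U\ra$ a.e.\ on $G_\lambda$. Its increments over the gaps are bounded by \eqref{bad}. Thus, for $s<s'$ in $G_\lambda$,
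\begin{equation}\label{trunc}
\Big|\|U(s')\|^2-\|U(s)\|^2-2\int_{G_\lambda\cap(s,s')}\la\partial_tU,U\ra\,dt\Big|\ls r(\lambda):=\int_{\{q>\lambda\}}\rho_\lambda\,dt .
\end{equation}

\emph{Step 2: averaging in $\lambda$.} By Fubini's theorem,
\begin{equation}\label{avg}
\frac1{\log L}\int_L^{L^2}r(\lambda)\frac{d\lambda}\lambda\ls\int_{\{L<q\le L^3\}}qg\,dt+\int_{\{q>L\}}q^2\,dt .
\end{equation}
Here we used that $(L^2g+Lq^{3/2})\log q\ls q^2$ when $q>L^3$. Let $\Gamma(L)=1+\int_{\{q\le L\}}g^2$. The second equality in \eqref{en} holds a.e.\ by \eqref{eq}, so $\la\partial_tU,U\ra\le C-cg^2$. Take for $s,s'$ the extreme points of $G_\lambda$. Then \eqref{trunc} and \eqref{avg} give
\[
\Gamma(L)\le C\,\Gamma(L^3)^{1/2}
\]
with $C\ge1$. Since $\Gamma(L)\ls\log^2L$, iteration yields $\Gamma(L)\le C^2\Gamma(L^{3^n})^{2^{-n}}\to C^2$. Hence $g\in L^2$, and the right side of \eqref{avg} tends to zero. Letting $\lambda\to\infty$ along a suitable sequence, we obtain
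\begin{equation}\label{en2}
\|U(s')\|^2-\|U(s)\|^2=2\int_s^{s'}\la\partial_tU,U\ra\,dt\qquad\text{whenever }U(s),U(s')\in\VV .
\end{equation}

\emph{Step 3: the remaining times.} Let $\mathbb A$ be the self-adjoint operator in $\HH$ whose form is the scalar product of $\VV$. Given $\bar t\in[0,T)$, replace $U(t)$ for $\bar t-1\le t<\bar t$ by $e^{-(\bar t-t)\mathbb A}U(\bar t)$. The new piece is continuous in $\HH$, lies in $L^2(\VV)$, and satisfies $\|\partial_tU\|_{\VV'}=\|U\|_\VV$. So \eqref{bad} holds on it without the term $\lambda g$, and the proof of \eqref{en2} applies to the glued curve. Letting $s\uparrow\bar t$ gives \eqref{en2} with $s=\bar t$. The time $T$ is treated symmetrically. This proves \eqref{en} on $[0,T]$, and weak continuity improves to strong continuity.

Finally, $\mathcal E-\frac12\|U\|^2-\int_\Omega(W(d)-\frac12|d|^2)$ is constant, and $\partial_td\in L^1L^2$. Hence $\mathcal E'=\la\partial_tU,\tilde U\ra$ with $\tilde U=(u,-B^{-1}h)$. Since $b_d(U,\Phi)-\la F(U),\Phi\ra=b_d(\tilde U,\Phi)-(u,\vp)$, we get $\mathcal E'=\|u\|^2-\|\tilde U\|_d^2=-\mathcal D$.
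\end{proof}

For later use we record three consequences of \eqref{en} and \eqref{Ut}:
\begin{equation}\label{start}
\int_0^Tg^2\ls1,\qquad\|U(t)-U_0\|_{\VV'}\ls t^{1/5},\qquad\|U(t)-U_0\|^2+\int_0^tg^2\ls t+|(U(t)-U_0,U_0)| .
\end{equation}

\section{Estimate of $\partial_tU$}\label{s5}

Call a weak solution \emph{regular} if it belongs to $H^1_{\rm loc}((0,T];\VV)$. For such a solution put $Z=\exp(e^e)+\|\partial_tU\|^2$.

\begin{prop}\label{p:Z}
Let $U$ be regular and $K=K(d,d)$. Then $g^2\ls Z^{1/2}$ and
\begin{gather}
(\log Z)'+cM^{-8}Z^{1/2}\le CK^2\log(eM)\,g^2,\label{Z1}\\
M^2\ls\log Z\ls\La^k,\qquad tZ(t)^{1/2}\ls\La(t)^k\exp\Big(C\ell(t)\int_{t/2}^tK^2g^2\Big).\label{Z2}
\end{gather}
The norm of $U$ in $H^1(s,T;\VV)$ is at most $C(s)$. Under {\rm(S)},
\begin{equation}\label{Z3}
\|Bv(t)\|\ls g(t)\ls t^{-1/2},\qquad\|v(t)-v(0)\|\ls t^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
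Let $G=1+\|\partial_tU\|_d$. By \eqref{en}, $g^2\ls Z^{1/2}$. Taking $\Phi=\partial_tU$ in \eqref{Ut} then gives $Z\ls M^2gG+M^2(gGZ)^{1/2}$. Hence
\begin{equation}\label{G}
Z\ls M^4gG,\qquad G^2\ge cM^{-8}Z^{3/2}.
\end{equation}
By \eqref{eq}, $\partial_tU$ is the image of $U$ under a continuous polynomial map $\VV\to\VV'$. So $\partial_t^2U\in L^2_{\rm loc}(\VV')$, and we may differentiate \eqref{eq} and test with $\partial_tU$. We bound the derivative of $b_d$ by \eqref{c1}, with $d'=d+\eta\,\partial_tv$ and $\eta\to0$. This gives
\[
\tfrac12Z'+\|\partial_tU\|_d^2\le C\Big(K[\partial_tv]_R\,gG+R^{-1}M^2G(gZ^{1/2}+G)+gZ^{1/2}G\Big).
\]
By \eqref{bg} with $z_0=0$ and $\tau=g^{-2}$, and by \eqref{Ut},
\[
[\partial_tv]_R\ls\sqrt{\log R}\,Z^{1/2}+R^{-1}(M^2g^2+MG/g).
\]
Choose $R=R_0M^3$ with $R_0$ large, and recall that $K\ls M$. We obtain
\begin{equation}\label{Z0}
Z'+cG^2\le CK^2\log(eM)\,g^2Z .
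\end{equation}
Together with \eqref{G} this proves \eqref{Z1}. Equivalently,
\begin{equation}\label{tau}
(Z^{-1/2})'\ge cM^{-8}-CK^2\log(eM)\,g^2Z^{-1/2}.
\end{equation}

Let $y=\log Z$. Since $K^2\ls M^2\ls y$, \eqref{Z1} gives $(\log\log y)'\le C_1g^2-ce^{y/3}$. Define $\tilde y$ by $\log\log\tilde y=\log\log y-C_1\int_0^tg^2$. Then $\tilde y\le y\le\tilde y^k$ and $\tilde y'\le-ce^{\tilde y/3}$. Hence $\tilde y\ls\La$, which is the first part of \eqref{Z2}. The second part follows by integrating \eqref{tau} over $[t/2,t]$. The $H^1(s,T;\VV)$ bound follows from \eqref{Z0}.

Under (S) we have $K=1$, and the derivation of \eqref{tau} is valid without the factors $M$. So $Z^{-1/2}\ge ct$, and \eqref{Z3} follows from Lemma \ref{lem:b}.
\end{proof}

For two weak solutions we use the notation
\[
g=g_1+g_2,\quad M=M_1+M_2,\quad K=K(d_1,d_2),\quad D=\|\dU\|_{d_1},\quad N=D+g\big(Y^{1/2}+K\|w\|_\infty\big).
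\]
Subtracting their equations gives
\begin{equation}\label{deq}
\la\partial_t\dU,\Phi\ra+b_{d_1}(\dU,\Phi)=-(b_{d_1}-b_{d_2})(U_2,\Phi)+\la\mathcal R,\Phi\ra,
\end{equation}
where $\mathcal R$ collects the differences of the convective terms and of $F$. By Ladyzhenskaya's inequality, for any $d'$ as in \eqref{F},
\begin{equation}\label{R}
|\la\mathcal R,\Phi\ra|\ls\big(gY^{1/2}D+Y\big)^{1/2}\|\Phi\|_{d'},\qquad|\la\mathcal R,\dU\ra|\ls g_2Y^{1/2}D .
\end{equation}

\begin{lemma}\label{lem:d}
Let $U_1$ be a weak solution and $U_2$ a regular one. There is a constant $R_0$ such that, a.e.\ in $(0,T)$,
\begin{gather}
Y'+D^2\le Cg_2^2\big(Y+K^2[w]_R^2\big)\qquad\text{if }R\ge R_0M^2,\label{d1}\\
|\la\partial_t\dU,\Phi\ra|\ls M^2N\|\Phi\|_{d_1,g},\qquad\|\partial_tw\|\ls M^2N,\label{d2}\\
Y'\le Cg_2^2\log^2(e+g)\,Y.\label{d3}
\end{gather}
Under {\rm(S)}, the factors $M$ can be omitted from \eqref{d1} and \eqref{d2}.
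\end{lemma}

\begin{proof}
By Proposition \ref{p:en} and the product rule for $(U_1,U_2)$, the function $Y$ is locally absolutely continuous on $(0,T]$ and $Y'=2\la\partial_t\dU,\dU\ra$. By \eqref{deq}, \eqref{R} and \eqref{c1},
\[
\tfrac12Y'+D^2\le C\Big(K[w]_R\,g_2D+R^{-1}M^2D(g_2Y^{1/2}+D)+g_2Y^{1/2}D\Big).
\]
This gives \eqref{d1}. To deduce \eqref{d3}, take $R=R_0M^2$ and use \eqref{bg1} with $\tau=c/(M^4g_2^2)$.

For \eqref{d2}, note that $\|\dU\|_{d_1,g}\ls N$. Moreover \eqref{t1} and $\|Bw\|\ls MD$ give
\[
g\|J_w\vp\|\ls MN\|\Phi\|_{d_1,g},\qquad\|J_wu_2\|\ls MN .
\]
Now apply \eqref{b}, \eqref{c0} and \eqref{R} in \eqref{deq}. In the proofs of \eqref{d1} and \eqref{d2}, every factor $M$ comes from \eqref{b}. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
\emph{A regular solution exists.} Replace $F(U)$ by $\chi(\|U\|^2)F(U)$, where $\chi$ is a smooth compactly supported cutoff. This preserves \eqref{F}. Consider the Galerkin scheme for \eqref{eq} built from eigenfunctions of the Stokes operator and of $B$, with projected data. Its solutions $U^m$ are bounded in $\HH$ and satisfy $\int_0^Tg^2\ls1$. The proof of Proposition \ref{p:Z} tests the equation only with $U$, $\partial_tU$ and $(0,B^{-1}\partial_tv)$, so it applies to $U^m$. Thus $(U^m)$ is bounded in $H^1_{\rm loc}((0,T];\VV)$.

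A subsequence converges in $\HH$, locally uniformly on $(0,T]$, and weakly in $\VV$ at each $t>0$. By \eqref{bg1} the directors converge in $L^\infty$. So \eqref{c0} and \eqref{t1} allow us to pass to the limit in the equation, and Fatou's lemma gives \eqref{class}. For a fixed basis element $\Phi$ we have $|(U^m(t)-U^m(0),\Phi)|\ls t^{1/5}\|\Phi\|_\VV$. Also $\|U^m(t)\|^2\le\|U_0\|^2+Ct$. Hence the limit attains $U_0$ strongly.

As long as the cutoff is inactive, the limit is a weak solution, and the energy equality bounds $\|U(t)\|$ in terms of $\|U_0\|$ alone. If $\chi=1$ on a sufficiently long interval, the cutoff is therefore never active.

\emph{Every weak solution $U_1$ is regular.} Since $U_1(s)\in\VV$ for a.e.\ $s$, we may assume $U_1(0)\in\VV$. In this step constants may depend on $\|U_1(0)\|_\VV$. Let $U_2$ be a regular solution with the same datum. By \eqref{start}, $\int_0^tg_2^2\ls t^{1/5}$. The exponential in \eqref{Z2} is then bounded, so $g_2^2\ls\La^k/t$. Summing over dyadic intervals gives $g_2\in L^{11/5}(0,T)$. The coefficient in \eqref{d3} is thus integrable, and $U_1=U_2$.

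\emph{The remaining claims.} The bound $Y(t)\le C(s)Y(s)$ follows from \eqref{d3} and \eqref{Z2}. The compactness argument above applies also to a sequence of weak solutions with convergent data. The convergence is uniform up to $t=0$ by \eqref{start}, because the data form a precompact subset of $\HH$.
\end{proof}

\section{Estimate of $\dU$: the Sharp Rate}\label{s6}

In this section we assume (S).

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
Put
\[
\bar N(t)=\frac1t\int_0^t\Big(\frac ts\Big)^{1/3}N(s)\,ds .
\]
By \eqref{d2}, $\|w(t)-w_0\|\ls t\bar N(t)$.

\emph{Step 1: the dissipation controls $Y$.} Let $0<s\le t$. By \eqref{Z3} and \eqref{bg0}, with $\tau_1=s$, $\tau_2=t$ and $z_0=0$, we have $\|d_1(t)-d_1(s)\|_\infty^2\ls1+\log(t/s)$. Lemma \ref{lem:ch} then gives $\|\dU(t)\|_{d_1(s)}\ls(1+\log(t/s))D(t)$. We integrate \eqref{d2} in $s$ with the fixed test function $\Phi=\dU(t)$, and use $g(s)\ls s^{-1/2}$:
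\[
Y(t)\le Y_0+2\big(\dU(t)-\dU(0),\dU(t)\big)\le Y_0+Ct\bar N\big(D+t^{-1/4}D^{1/2}Y^{1/4}\big).
\]
By Young's inequality,
\begin{equation}\label{gain}
Y\ls Y_0+t(N^2+\bar N^2).
\end{equation}

\emph{Step 2: the energy inequality.} Let $R\ge R_0$ be a constant, to be chosen. By \eqref{bg} with $\tau=t$ we have $[w]_R\ls\rho+\eta$, where
\[
\rho=\sqrt{\La Y_0},\qquad\eta=\sqrt{\log R}\,Y^{1/2}+R^{-1}\big(t^{-1/2}\|w-w_0\|+t^{1/2}\|Bw\|\big).
\]
By \eqref{Z3}, $\eta\ls\sqrt{\log R}$. The same bound with $R=e$ gives $K\ls1+\rho$. Hence $K[w]_R\ls\eta+\sqrt{\log R}\,(\rho+\rho^2)$. Since $g^2\ls1/t$ and $\|Bw\|\ls N$, \eqref{d1} and the definition of $N$ give
\begin{equation}\label{loss}
Y'+cN^2\le C_R\,g^2(Y+\rho^2+\rho^4)+CR^{-2}(N^2+\bar N^2),
\end{equation}
where $c$ and $C$ do not depend on $R$.

\emph{Step 3: a small power weight.} For $0<\alpha\le1/6$ let $m(t)=t^\alpha\exp(-C_R\int_0^tg^2)$. By \eqref{Z2} and \eqref{up}, $N\ls\La^kg$, so $\int_0^TmN^2<\infty$. We have $\bar N(s)=\int_0^1x^{-1/3}N(xs)\,dx$ and $m(s/x)\le x^{-\alpha}m(s)$ for $x\le1$. Minkowski's inequality therefore gives
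\[
\int_0^tm\bar N^2\le\Big(\int_0^1x^{-\frac13-\frac{1+\alpha}2}dx\Big)^2\int_0^tmN^2\le144\int_0^tmN^2 .
\]
Multiply \eqref{loss} by $m$, integrate, and bound the term $\alpha mY/s$ by \eqref{gain}. This yields
\[
m(t)Y(t)+c\int_0^tmN^2\le C(\alpha+R^{-2})\int_0^tmN^2+Ct^\alpha Y_0+C_R\int_0^ts^\alpha g^2(\La Y_0+\La^2Y_0^2)\,ds .
\]
Fix $R$ large and $\alpha_0$ small, so that the first term on the right is absorbed for all $\alpha\le\alpha_0$. Since $s^\alpha\La(s)^i\ls\alpha^{-i}$ on $(0,T]$ for $i=1,2$, we obtain
\[
t^\alpha Y(t)\ls Y_0/\alpha+(Y_0/\alpha)^2 ,
\]
uniformly in $\alpha$. Choose $\alpha=\alpha_0/\La(t)$, so that $t^{-\alpha}\ls1$. Then $Y\ls\La Y_0+(\La Y_0)^2$. Since also $Y\ls1$, we conclude that $Y(t)\ls\La(t)Y_0$.
\end{proof}

For the lower bound, we let the same small eddy act on two directors that are close in $H^1$ but opposite on the support of the eddy.

\begin{proof}[Proof of Theorem \ref{thm2}(c)]
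We may assume $0\in\Omega$. Let $\mathbb D_r=\{|x|<r\}$ and, for small $r$,
\[
\chi_r(x)=\min\Big\{1,\frac{\log_+(\sqrt r/|x|)}{\log(1/\sqrt r)}\Big\}.
\]
Then $\chi_r=1$ on $\mathbb D_r$ and $\|\chi_r\|_{H^1}^2\ls1/\log(1/r)$. For bounded $d\in H^1$ we have $(1-\chi_r)d\to d$ in $H^1$. So $\mathcal B$ contains a state $U^*$ whose director vanishes near $0$.

Let $\mathbf e$ be the first coordinate vector. Let $z=\nabla^\perp\phi$, with $0\ne\phi\in C_c^\infty(\mathbb D_1)$, and put
\[
z_r=r^{-1}z(\cdot/r),\qquad U_0^\pm=U^*+(z_r,\pm\chi_r\mathbf e).
\]
Fix $\phi$ so small that $U_0^\pm\in\mathcal B$ for all small $r$. The function $\psi=(\omega_z+\frac{\lambda_2}\gamma A_z)\mathbf e$ has mean zero. It is not identically zero, since its second component is $\frac12\big(\Delta+\frac{\lambda_2}\gamma(\partial_1^2-\partial_2^2)\big)\phi$ and $\phi$ has compact support. Put $\psi_r=\psi(\cdot/r)$.

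Let $U=U^\pm$ be either solution, and let $t\le\vartheta r^2$ with $\vartheta\in(0,1)$ to be chosen. By \eqref{Z3} and Ladyzhenskaya's inequality,
\[
\|d\mp\mathbf e\|_{L^2(\mathbb D_r)}+\|d\mp\mathbf e\|_{L^4(\mathbb D_r)}^2\ls\vartheta^{1/2}r .
\]
Hence $\|(z_r,0)\|_{d(t)}\ls1/r$, and \eqref{Ut} gives
\[
|(u(t)-u(0),z_r)|\ls\int_0^t(r^{-1}g+r^{-1/2}g^{3/2})\,ds\ls\vartheta^{1/4}.
\]
By \eqref{start} and the density of $\VV$, $(U(t)-U_0,U^*)=o(1)$ as $r\to0$, uniformly in $t\le r^2$. So \eqref{start} yields $\|U(t)-U_0\|^2\ls\vartheta^{1/4}+o(1)$. Consequently
\[
\|u-z_r\|_{L^2(\mathbb D_r)}+\|\nabla d\|_{L^2(\mathbb D_r)}+r^{-1}\|d\mp\mathbf e\|_{L^2(\mathbb D_r)}\ls\epsilon:=\vartheta^{1/8}+o(1).
\]

We test the equation $\partial_td=(\omega+\frac{\lambda_2}\gamma A)d-u\cdot\nabla d+\gamma^{-1}(\Delta d-\nabla_dW(d))$ with $\psi_r$. The transport term and the Laplacian contribute $O(\epsilon)$, and the potential contributes $O(r)$. In the first term we integrate by parts to remove the derivative from $u$. It then differs from its value at $(u,d)=(z_r,\pm\mathbf e)$ by at most
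\[
C\int_{\mathbb D_r}\big(|u||\nabla d|+r^{-1}|u\otimes d\mp z_r\otimes\mathbf e|\big)\ls\epsilon .
\]
That value is $\pm\|\psi\|_{L^2(\RR^2)}^2$. Fix $\vartheta$ small. For all small $r$ and $t=\vartheta r^2$ we obtain
\[
\vartheta r^2\|\psi\|_{L^2(\RR^2)}^2\le\big(d^+(t)-d^-(t),\psi_r\big)\ls r^2\|\nabla(d^+-d^-)(t)\| .
\]
Here we used that $\psi$ has mean zero, both at time $0$ and in Poincar\'e's inequality. For given small $t$, take $r=\sqrt{t/\vartheta}$.
\end{proof}

\section{Estimate of $\dU$: the General Case}\label{s7}

We now prove Proposition \ref{p2}. Without (S), the proof of \eqref{gain} loses powers of $\La$. We recover them by freezing the director on time intervals whose endpoints have ratio $\La^\nu$.

Put $\Pi(t)=\int_0^t(s/t)^{1/4}N(s)^2ds$. Since $N\ls\La^kg$, we have $\Pi\ls\La^k$. Let $\|\Phi\|\ls1$ and $x=\sqrt t\,\|\Phi\|_\VV$. Integrating \eqref{d2} and \eqref{Ut}, and using \eqref{up}, \eqref{Z2} and H\"older's inequality, we get
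\begin{equation}\label{low}
\begin{aligned}
|(\dU(t)-\dU(0),\Phi)|&\ls\La^k(x+\sqrt x)\,\Pi^{1/2},&\qquad\|w(t)-w_0\|^2&\ls\La^kt\,\Pi,\\
|(U_i(t)-U_i(0),\Phi)|&\ls\La^k(x+\sqrt x),&\|v_i(t)-v_i(0)\|^2&\ls\La^kt .
\end{aligned}
\end{equation}

Let $\nu$ be a large constant, $s_0=T$, and
\[
\La_j=\La(s_j),\quad\ell_j=\ell(s_j),\quad R_j=\La_j^\nu,\quad s_{j+1}=s_j/R_j,\quad I_j=[s_{j+1},s_j],\quad\tilde I_j=[s_{j+2},s_{j-1}].
\]
From now on multiplicative constants may depend on $\nu$, but \emph{the exponents $k$ do not}. So we can fix $\nu$ such that $\La_j^kR_j^{-1/4}\le\La_j^{-2}$ for each of the finitely many exponents that occur. We consider only large $j$. Then $\La_j\asymp j\log j$, $\La\asymp\La_j$ on $\tilde I_j$, and $|I_j|\asymp s_j$.

Let $K_j$ be the supremum of $K(d_i(s),d_{i'}(t))$ over $s,t\in\tilde I_j$ and $i,i'\in\{1,2\}$. Define
\begin{gather*}
E_j=K_j^2\ell_j\int_{\tilde I_j}g^2,\qquad\eta_j=E_j^{1/2}+\La_j^{-1},\\
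\theta_j=K_j\sup_{s,t\in I_j}[d_1(t)-d_1(s)]_{R_j},\qquad X_j=Y(s_j)+\Pi(s_j)/\La_j .
\end{gather*}
By \eqref{Z2}, the numbers $K_j$, $\theta_j$ and $X_j$ are $\ls\La_j^k$, and
\begin{equation}\label{Zj}
tZ_i(t)^{1/2}\ls\La_j^ke^{CE_j}\qquad(t\in I_j).
\end{equation}
The next lemma says that $X$ contracts across $I_j$ when $E_j$ and the oscillation $\theta_j$ are small. It also bounds the oscillation on one interval by that on the following interval in time.

\begin{lemma}\label{lem:blk}
For large $j$,
\begin{align}
X_j&\ls e^{CE_j}\min\{1,\theta_j^2+\eta_j\}\,\big(X_{j+1}+\La_j^kY_0\big),\label{k1}\\
\theta_{j+1}^2&\ls e^{CE_{j+1}}\eta_{j+1}(1+\theta_j^2).\label{k2}
\end{align}
\end{lemma}

\begin{proof}
We drop the index $j$ from $I,\La,\ell,R,E,\eta,\theta$.

\emph{Step 1: growth on $I$.} Put $\Xi=\|w-w_0\|^2(Z_1^{1/2}+Z_2^{1/2})$ and $a=K_j^2\ell g^2$, so that $\int_Ia\le E$. By \eqref{Z1},
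\[
(Z_i^{1/2})'\le CaZ_i^{1/2}-c\La^{-k}Z_i .
\]
When we differentiate $\Xi$, the negative term absorbs the factor $\|w-w_0\|Z_i^{1/2}$ in front of $\|\partial_tw\|$. With \eqref{d2} we get $\Xi'\le Ca\Xi+C\La^kN^2$.

Next apply \eqref{bg} with $\tau=g^{-2}$. Since $g^2\ls Z_1^{1/2}+Z_2^{1/2}$ and $\log Z_i\ls\La^k$, this gives
\begin{equation}\label{err}
g^2(Y+K^2[w]_R^2)\ls a\tilde Y+\La^{-1}N^2,\qquad\text{where }\tilde Y=Y+\La^kY_0+\Xi/R .
\end{equation}
By \eqref{d1}, $\tilde Y'+cN^2\le Ca\tilde Y$ for large $j$. Put $\hat X=X_{j+1}+\La^kY_0$. By \eqref{low} and \eqref{Zj}, $\tilde Y(s_{j+1})\ls e^{CE}\hat X$. Gronwall's lemma and \eqref{err} yield
\begin{equation}\label{grow}
\sup_IY+\int_IN^2\ls e^{CE}\hat X,\qquad\int_I\Big(g^2(Y+K^2[w]_R^2)+gY^{1/2}D\Big)\ls\eta\,e^{CE}\hat X .
\end{equation}
Moreover $\Pi(s_j)\le R^{-1/4}\Pi(s_{j+1})+\int_IN^2\ls e^{CE}\hat X$. To prove \eqref{k1}, it thus remains to show that
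\begin{equation}\label{goal}
Y(s_j)\ls(\theta^2+\eta)e^{CE}\hat X\qquad\text{if }\theta\le1 .
\end{equation}

\emph{Step 2: the frozen problem.} Let $t_*$ minimize $g$ on $I$, so that $g(t_*)^2\ls|I|^{-1}$. Write $d_*=d_1(t_*)$, $b_*=b_{d_*}$ and $\|\cdot\|_*=\|\cdot\|_{d_*}$. Let $\mathbb B$ be the operator in $\HH$ associated with the coercive form $b_*$, and put $\mathsf P=e^{-|I|\mathbb B}$. Then $\mathsf P$ is a contraction.

By \eqref{b}, the complexification of $b_*+|I|^{-1}(\cdot,\cdot)$ takes its diagonal values in a sector $|\operatorname{Im}|\le C\La^k\operatorname{Re}$. A closed form with values in a sector of half-angle $\alpha<\pi/2$ generates a holomorphic contraction semigroup on the sector of half-angle $\pi/2-\alpha$ \cite[Theorem IX.1.24]{Ka}. Cauchy's estimate therefore gives $\|\mathbb B\mathsf P\|\ls\La^k/|I|$, and likewise for the adjoint. Since $\|\mathsf P\Phi\|_*^2=(\mathbb B\mathsf P\Phi,\mathsf P\Phi)$, we obtain
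\begin{equation}\label{sm}
\|\mathsf P^*\Phi\|_\VV+\|\mathsf P\Phi\|_\VV\ls\La^ks_j^{-1/2}\|\Phi\| .
\end{equation}

For $\Psi=\dU$ or $\Psi=U_1$, and $t\in I$, put
\[
\Psi_*(t)=e^{-(t-s_{j+1})\mathbb B}\Psi(s_{j+1}),\qquad\zeta=\Psi-\Psi_* .
\]
By the choice of $t_*$, $\|B(d_1-d_*)\|\ls\La^kg$ on $I$. By Lemma \ref{lem:ch}, the norms $\|\cdot\|_{d_1}$ and $\|\cdot\|_*$ agree on $I$ up to a factor $C(1+\theta)$, and
\begin{equation}\label{fr}
|(b_{d_1}-b_*)(\Psi,\zeta)|\ls\theta\|\Psi\|_{d_1}\|\zeta\|_*+\La^{-1}g\big(\|\Psi\|_{d_1}\|\zeta\|+\|\Psi\|\|\zeta\|_*\big).
\end{equation}

\emph{Step 3: proof of \eqref{goal}.} Take $\Psi=\dU$ and assume $\theta\le1$. By \eqref{c1},
\[
|(b_{d_1}-b_{d_2})(U_2,\zeta)|\ls K[w]_R\,g\|\zeta\|_*+\La^{-1}D\big(g\|\zeta\|+\|\zeta\|_*\big).
\]
Subtract the frozen equation from \eqref{deq} and test with $\zeta$. With \eqref{fr} and \eqref{R} we get
\[
(\|\zeta\|^2)'\le C\Big(g^2\|\zeta\|^2+(\theta^2+\La^{-1})D^2+g^2(Y+K^2[w]_R^2)+gY^{1/2}D\Big).
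\]
Since $\zeta(s_{j+1})=0$, \eqref{grow} gives $\|\zeta(s_j)\|^2\ls(\theta^2+\eta)e^{CE}\hat X$. On the other hand, use \eqref{low} at $t=s_{j+1}$ with test functions $\mathsf P^*\Phi$, $\|\Phi\|=1$. By \eqref{sm}, $x\ls\La^kR^{-1/2}$, and so
\[
\|\Psi_*(s_j)\|^2=\|\mathsf P\dU(s_{j+1})\|^2\ls Y_0+\La^kR^{-1/2}\Pi(s_{j+1})\ls\La^{-1}\hat X .
\]
This proves \eqref{goal}.

\emph{Step 4: proof of \eqref{k2}.} Take $\Psi=U_1$, with no restriction on $\theta$. By \eqref{eq}, \eqref{F} and \eqref{fr},
\[
(\|\zeta\|^2)'+\|\zeta\|_*^2\le Cg^2\|\zeta\|^2+C(1+\theta^2)g^2 .
\]
Also $\|U_1\|_*\ls(1+\theta)g$. With $\bar U=U_1(s_{j+1})$, it follows that
\[
\|\bar U\|^2-\|\mathsf P\bar U\|^2=2\int_I\|\Psi_*\|_*^2\ls(1+\theta^2)\int_Ig^2 .
\]
Let $\Theta=\mathsf P^*\mathsf P\bar U$, so that $(\bar U,\Theta)=\|\mathsf P\bar U\|^2\ge\|\Theta\|^2$. For $t\in I_{j+1}$, \eqref{en}, \eqref{low} and \eqref{sm} give
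\[
\|U_1(t)-\Theta\|^2\le\|U_1(t)\|^2-\|\mathsf P\bar U\|^2+2|(U_1(t)-\bar U,\Theta)|\ls(1+\theta^2)\int_{\tilde I_{j+1}}g^2+\La^kR^{-1/4}.
\]
The right side therefore bounds $\|z\|_{H^1}^2$, up to a constant, for $z=d_1(t)-d_1(s)$ with $s,t\in I_{j+1}$. Apply \eqref{bg0} with $z_0=0$, $\tau_2=Rs_{j+1}$ and $\tau_1=R^{-1}e^{-CE_{j+1}}s_{j+2}$. By \eqref{low} and \eqref{Zj},
\[
[z]_{R_{j+1}}^2\ls\ell\,(1+E_{j+1})\|z\|_{H^1}^2+\La^k/R .
\]
Multiplying by $K_{j+1}^2$ gives $\theta_{j+1}^2\ls(1+E_{j+1})\big(E_{j+1}(1+\theta_j^2)+\La^{-1}\big)$, which implies \eqref{k2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Put $y_j=X_j/(1+\theta_{j-1}^2)$. The two-sided bound in \eqref{rec} is clear. By \eqref{k2},
\[
\min\{1,\theta_j^2+\eta_j\}\le2\,\frac{\theta_j^2+\eta_j}{1+\theta_j^2}\ls e^{CE_j}\eta_j\,\frac{1+\theta_{j-1}^2}{1+\theta_j^2}.
\]
So \eqref{k1} gives $y_j\le C_1\eta_je^{CE_j}(y_{j+1}+\La_j^kY_0)$. For large $j$, Young's inequality gives $C_1\eta_j\le e^{-1}(1+CE_j)$. This proves \eqref{rec}.

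(i) Under (L) we have $K(d_i,d_i)=1$, so \eqref{Z2} gives $tZ_i^{1/2}\ls\La^k$. Apply \eqref{bg0} with $\tau_1=s_{j+2}/R_j$ and $\tau_2=R_js_{j-1}$. Together with \eqref{low} it gives $\|v_i(t)-e^{-\tau_2B}v_i(0)\|_\infty^2\ls\ell_j$ on $\tilde I_j$. By \eqref{env}, applied to $w_0$,
\[
K_j^2\ls\ell_j+\La_jY_0 .
\]
If $j^2Y_0\le1$, then $E_i\ls\log^2j\int_{\tilde I_i}g^2$ for all $i\le j$. Summing proves (i).

(ii) Let $v_0=v_1(0)=v_2(0)$. Apply \eqref{bg0} to $v_i(t)$, with $z_0=v_0$, $\tau_2=t\La^\nu$ and $\tau_1=\La^{-\nu}\min\{t,Z_i^{-1/2}\}$. By \eqref{low} and \eqref{Z2},
\begin{equation}\label{M}
M(t)^2\ls\sup_{\tau\ge t}\|e^{-\tau B}v_0\|_\infty^2+\ell(t)+\ell(t)\int_{t/2}^tM^2g^2 .
\end{equation}
Extend $g$ by zero beyond $T$, and put
\[
m_n=2^{-n}\Big(n+\sup_{\tau\ge t_{n+2}}\|e^{-\tau B}v_0\|_\infty^2\Big),\qquad p_n=\int_{t_{n+2}}^{t_{n-1}}g^2,\qquad a_n=n(m_n+p_n).
\]
By \eqref{env} and \eqref{start}, $\sum a_n/n<\infty$.

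Let $n$ be large and $t\in[t_{n+1},t_{n-1}]$. Insert \eqref{M} into itself $2^n$ times. All times involved remain above $t_{n+2}$, where $\ell\ls n$ and $M^2\ls2^{nk}$. The iterated integral of order $i$ of the kernel $Cng^2$ is at most $(Cnp_n)^i/i!$. In particular the remainder is $\ls2^{nk}(Cn)^{2^n}/(2^n)!\ls1$. Hence
\[
M^2\ls2^nm_ne^{Cnp_n}\qquad\text{on }[t_{n+1},t_{n-1}].
\]
The intervals $[t_n^{3/2},t_n^{3/4})$ tile a right neighbourhood of $0$. If $s_j$ lies in the $n$-th one and $j$ is large, then $\tilde I_j\subset[t_{n+1},t_{n-1}]$. The sum of $E_j$ over these $j$ is therefore
\[
\ls2^nm_n\,np_n\,e^{Cnp_n}\le\frac{2^n}n\,a_n^2e^{Ca_n}.
\]
Let $j_n$ be the last index with $s_j\ge t_n^{3/2}$. Since $\La_j\asymp j\log j$, we have $j_n\asymp2^n/n$, and (ii) follows.
\end{proof}

\end{document}
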